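\documentclass[11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bbb}{\mathbf{B}}
\newcommand{\ccc}{\mathbf{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bu}{\bar u}
\newcommand{\bv}{\bar v}
\newcommand{\bw}{\bar w}
\newcommand{\bth}{\bar\theta}
\newcommand{\vk}{\kappa}
\newcommand{\tvk}{\widetilde\kappa}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\title{Scalar Products in the Twisted XXX Spin Chain.\\ A Proof by Row Expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Belliard--Slavnov determinant formula for the scalar product of an on-shell and an off-shell Bethe vector in the XXX spin-$1/2$ chain with a non-diagonal twist. We show that every modified Bethe vector is a determinant of commuting transfer matrices applied to the highest weight vector. The reason is that the off-shell action of the transfer matrix is the expansion of this determinant along one row. Used for two different twists, this identity gives both the Jacobian of the eigenvalue and the modified Izergin determinant that multiplies it.
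\end{abstract}

\section{Introduction}

In the algebraic Bethe ansatz (ABA) \cite{FST79,KBI93}, form factors and correlation functions are reduced to scalar products of Bethe vectors. If the model has $U(1)$ symmetry and one of the two vectors is on shell, the scalar product is a determinant \cite{Sla89}, proportional to the Jacobian of the transfer matrix eigenvalue \cite{KMT99}.

When the boundary conditions break the $U(1)$ symmetry, the spectrum can be described by a Baxter equation with an inhomogeneous term \cite{CYSW13}. The eigenvectors are then provided by the modified algebraic Bethe ansatz (MABA) \cite{BC13,BP15,BSV18a}. The basic example is the chain
\begin{equation}\label{H}
H=\sum_{k=1}^N\ \sum_{s=x,y,z}\sigma^s_k\sigma^s_{k+1},\qquad
\sigma^s_{N+1}=\big(K^{-1}\sigma^sK\big)_1,\qquad
K=\begin{pmatrix}\tvk&\vk_+\\ \vk_-&\vk\end{pmatrix}.
\end{equation}
For this model, Belliard and Pimenta \cite{BP15} conjectured that the scalar product of an on-shell and an off-shell vector is again proportional to the Jacobian. Belliard and Slavnov proved this in \cite[Theorem~4.1]{BS19a}, with a modified Izergin determinant as the coefficient. That theorem is our subject.

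The proof in \cite{BS19a} starts from the sum over partitions found in \cite{BSV18b} and evaluates it at special points, by means of a chain of identities for on-shell Izergin determinants. The same authors soon found a much shorter proof, valid for any spins \cite{BS19b}; it is the simplest one known to us. There the off-shell action of the transfer matrix gives a homogeneous linear system for $N+1$ scalar products. The system is brought to Jacobian form by a Cauchy matrix and a residue calculation. Its rank and the normalization of its solution are found by a second Cauchy transformation and an asymptotic analysis. The normalization is a vacuum expectation value, whose evaluation as an Izergin determinant is taken from earlier work. Such expectation values were later also computed from linear systems in \cite{BPS24}.

We also start from the off-shell action. In the MABA it contains a Bethe vector with one additional parameter. In \cite{BS19b,BPS24} this term is eliminated in order to close the system. We solve for it instead. This gives a recursion in the number of parameters, which is exactly the row expansion of a determinant. The recursion starts from the highest weight vector, so there is no rank to check and no normalization to find. The same recursion evaluates the vacuum expectation value. No sums over partitions, Cauchy matrices or asymptotics are needed.

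Several related ideas are known. Liashyk \cite{Lia19} also derived the determinant formula of the usual ABA from the transfer matrix action. Maillet and Niccoli \cite{MN18} construct bases by applying transfer matrices to a fixed vector. Vandermonde determinants dressed by shift operators were used for scalar products in \cite{KM12,KMNT16}. We have not found the operator identity of Theorem~\ref{T-BV} in the literature.

Section~\ref{S-BN} fixes the notation, and Section~\ref{S-D} introduces the determinants. The results are stated in Section~\ref{S-MR} and proved in Sections~\ref{S-BV} and~\ref{S-SP}. For completeness, Appendix~\ref{A-EV} proves the known fact that on-shell vectors are eigenvectors, which \cite{BS19a,BS19b} take as given. Appendix~\ref{A-2} derives the second representation of \cite{BS19a} and is not used in the main proof.

\section{Basic notions}\label{S-BN}

We keep the conventions of \cite{BS19a}. Let $c\ne0$, let $P$ be the permutation in $\mathbb C^2\otimes\mathbb C^2$, and put $R(u,v)=\frac{u-v}{c}+P$. The monodromy matrix
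\begin{equation}\label{T}
T(u)=R_{0N}(u,\theta_N)\cdots R_{01}(u,\theta_1)=\big(t_{ij}(u)\big)_{i,j=1,2}
\end{equation}
has entries acting in $(\mathbb C^2)^{\otimes N}$. The inhomogeneities $\theta_k$ are arbitrary and may coincide. The transfer matrix $\cT(u)=\tr\big(KT(u)\big)$ generates the Hamiltonian \eqref{H} when all $\theta_k=0$.

Let $\vk_\pm\ne0$, and choose $\rho_1$, $\rho_2$ such that
\[
\rho_1\rho_2-\rho_2\tvk-\rho_1\vk+\vk_+\vk_-=0,\qquad \rho_1\rho_2\notin\{0,\vk_+\vk_-\}.
\]
The inequalities only ensure that the quantities in Theorem~\ref{T-SP} are defined. We write
\begin{gather*}
\vk_1=\tvk-\rho_1,\qquad \vk_2=\vk-\rho_2,\qquad \rho=\rho_1+\rho_2,\qquad \beta=\rho_1/\rho_2,\\
\beta_i=\rho_i/\vk_+,\qquad \gamma_i=\rho_i/\vk_-,\qquad \mu=(1-\beta_1\gamma_2)^{-1}.
\end{gather*}
Then $K=BDA$, where
\[
A=\sqrt\mu\begin{pmatrix}1&\gamma_2\\ \beta_1&1\end{pmatrix},\qquad
B=\sqrt\mu\begin{pmatrix}1&\gamma_1\\ \beta_2&1\end{pmatrix},\qquad
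D=\begin{pmatrix}\vk_1&0\\0&\vk_2\end{pmatrix},
\]
and $\det A=\det B=1$. The off-diagonal entries of $K=BDA$ read
\begin{equation}\label{offd}
\vk_1\beta_2+\vk_2\beta_1=\vk_-/\mu,\qquad \vk_1\gamma_2+\vk_2\gamma_1=\vk_+/\mu.
\end{equation}
Let $\nu_{ij}(u)$ be the entries of $\overline T(u)=AT(u)B$, so that
\[
\cT(u)=\vk_1\nu_{11}(u)+\vk_2\nu_{22}(u).
\]

\subsection{Highest weight vector}

Let $|0\rangle$ be the state with all spins up, and let $\langle0|$ be its transpose. Then
\begin{equation}\label{vac}
t_{ii}(u)|0\rangle=\lambda_i(u)|0\rangle,\quad t_{21}(u)|0\rangle=0,\qquad
\langle0|t_{ii}(u)=\lambda_i(u)\langle0|,\quad \langle0|t_{12}(u)=0,
\end{equation}
with $\lambda_2(u)=\prod_{k=1}^N\frac{u-\theta_k}{c}$ and $\lambda_1(u)=\lambda_2(u+c)$. The diagonal entries of the equations $\overline TB^{-1}=AT$ and $A^{-1}\overline T=TB$ give, with the argument $u$ omitted,
\begin{alignat}{2}
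\nu_{11}|0\rangle&=(\lambda_1+\beta_2\nu_{12})|0\rangle,\qquad&
\nu_{22}|0\rangle&=(\lambda_2+\beta_1\nu_{12})|0\rangle,\label{vacR}\\
\langle0|\nu_{11}&=\langle0|(\lambda_1+\gamma_2\nu_{21}),\qquad&
\langle0|\nu_{22}&=\langle0|(\lambda_2+\gamma_1\nu_{21}).\label{vacL}
\end{alignat}
The $(1,2)$ entry of $A^{-1}\overline T=TB$ is
\begin{equation}\label{tri}
\nu_{12}(u)-\gamma_2\nu_{22}(u)=\gamma_1t_{11}(u)+t_{12}(u).
\end{equation}

\subsection{Shorthand notation}

We use the functions
\[
g(u,v)=\frac c{u-v},\qquad f(u,v)=\frac{u-v+c}{u-v},\qquad h(u,v)=\frac{u-v+c}{c}.
\]
A bar marks a set, $\bw=\{w_1,\dots,w_m\}$, and $\bw_k=\bw\setminus w_k$. A set in an argument of $g$, $f$, $h$, $\lambda_i$ or of an operator means the product over that set. We also put
\[
\Delta(\bw)=\prod_{j<k}g(w_k,w_j),\qquad \Delta'(\bw)=\prod_{j<k}g(w_j,w_k),\qquad
Q_{\bw}(z)=\frac1{g(z,\bw)}=\prod_{i=1}^m\frac{z-w_i}{c}.
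\]
Directly from these definitions,
\begin{equation}\label{Qval}
\begin{gathered}
g(w_k,\bw_k)\,Q_{\bw_j}(w_k)=\delta_{jk},\\
g(w_k,\bw_k)\,Q_{\bw_j}(w_k-c)=\frac{f(\bw_k,w_k)}{h(w_j,w_k)},\qquad
g(w_k,\bw_k)\,Q_{\bw_j}(w_k+c)=\frac{f(w_k,\bw_k)}{h(w_k,w_j)}.
\end{gathered}
\end{equation}
For distinct $w_k$, the $Q_{\bw_j}$ form the Lagrange basis of the polynomials of degree less than $m$. Comparing leading coefficients in the Lagrange interpolation formula, we get
\begin{equation}\label{Lag}
\sum_{k=1}^m g(w_k,\bw_k)\,p(w_k)=1\qquad\text{if}\quad p(z)=(z/c)^{m-1}+\text{lower terms}.
\end{equation}

\subsection{Commutation relations}

The matrix $R$ commutes with $M\otimes M$ for every numerical $2\times2$ matrix $M$. Therefore $\overline T$ obeys the same $RTT$ relation as $T$:
\begin{equation}\label{RTT}
[\nu_{ij}(u),\nu_{kl}(v)]=g(u,v)\big(\nu_{kj}(v)\nu_{il}(u)-\nu_{kj}(u)\nu_{il}(v)\big).
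\end{equation}
We use two textbook consequences of \eqref{RTT}; see \cite{FST79} or \cite[Chapters~VI and~VII]{KBI93}. First, for a fixed $M$ the operators $\tr\big(M\overline T(u)\big)$, $u\in\mathbb C$, commute with each other. Second,
\begin{equation}\label{ABA}
\begin{aligned}
\nu_{11}(w_m)\,\nu_{12}(\bw_m)&=\sum_{k=1}^m\frac{f(\bw_k,w_k)}{h(w_m,w_k)}\,\nu_{12}(\bw_k)\,\nu_{11}(w_k),\\
\nu_{22}(w_m)\,\nu_{12}(\bw_m)&=\sum_{k=1}^m\frac{f(w_k,\bw_k)}{h(w_k,w_m)}\,\nu_{12}(\bw_k)\,\nu_{22}(w_k).
\end{aligned}
\end{equation}
Here $k=m$ gives the usual ``wanted'' term, and $k<m$ the ``unwanted'' ones. The relations \eqref{RTT} are preserved if we replace $\nu_{ij}$ by $\nu_{ji}$ and reverse all products. Hence \eqref{ABA} also holds with $\nu_{21}$ in place of $\nu_{12}$ and with the factors in the opposite order.

\subsection{On-shell Bethe vectors}

The modified Bethe vectors and their duals are
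\[
\bbb^m(\bw)=\nu_{12}(\bw)|0\rangle,\qquad \ccc^m(\bw)=\langle0|\nu_{21}(\bw),\qquad m=\#\bw.
\]
For a set $\bu$ of $N$ distinct numbers, define $\Lambda(z|\bu)$ by
\begin{equation}\label{TQ}
\Lambda(z|\bu)\,Q_{\bu}(z)=\vk_1\lambda_1(z)Q_{\bu}(z-c)+\vk_2\lambda_2(z)Q_{\bu}(z+c)+\rho\,\lambda_1(z)\lambda_2(z).
\end{equation}
The set $\bu$ is \emph{on shell} if the right-hand side vanishes at every $z=u_j$, so that $\Lambda(z|\bu)$ is a polynomial in $z$. Explicitly, this means that for $j=1,\dots,N$
\begin{equation}\label{BE}
\vk_2\lambda_2(u_j)f(u_j,\bu_j)-\vk_1\lambda_1(u_j)f(\bu_j,u_j)+\rho\,g(u_j,\bu_j)\lambda_1(u_j)\lambda_2(u_j)=0.
\end{equation}
In this case (see \cite{BSV18a} or Appendix~\ref{A-EV})
\begin{equation}\label{EV}
\cT(z)\bbb^N(\bu)=\Lambda(z|\bu)\bbb^N(\bu).
\end{equation}

\section{Modified Izergin determinant and Baxter determinant}\label{S-D}

\begin{Definition}
For $\#\bu=n$ and $\bth=\{\theta_1,\dots,\theta_N\}$, the modified Izergin determinant is
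\begin{equation}\label{Ize}
K^{(x)}_{n,N}(\bu|\bth)=(1-x)^{N-n}\det_n\left(\delta_{jk}f(u_j,\bth)-x\,\frac{f(u_j,\bu_j)}{h(u_j,u_k)}\right).
\end{equation}
\end{Definition}

This is the second of the two equivalent forms in \cite[Definition~3.1]{BS19a}; see also \cite{GZZ14}. We need no other form or property of it.

\begin{Definition}
Let $a,d\in\mathbb C$, and let $\phi(z)$ be a polynomial whose coefficients are numbers or commuting operators. Consider the difference operator
\begin{equation}\label{L}
(Lp)(z)=\phi(z)p(z)-a\lambda_1(z)p(z-c)-d\lambda_2(z)p(z+c).
\end{equation}
For $\#\bw=m$ we define the \emph{Baxter determinant}
\begin{equation}\label{D}
\cD(\phi;a,d\,|\bw)=\frac{\det_m\big((Lp_j)(w_k)\big)}{\det_m\big(p_j(w_k)\big)},\qquad \cD(\phi;a,d\,|\varnothing)=1,
\end{equation}
where $p_1,\dots,p_m$ is any basis of the complex polynomials of degree less than $m$.
\end{Definition}

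Since $L$ is linear, the ratio does not depend on the basis. For $p_j(z)=(z/c)^{j-1}$ the denominator is the Vandermonde determinant $1/\Delta(\bw)$. Thus $\cD$ is a symmetric polynomial in $\bw$. Each formula in the next lemma comes from one choice of the basis.

\begin{Lemma}\label{L-D}
{\rm(i)} Let $\#\bw=m\ge1$ and $q=Q_{\bw_m}$. Then
\begin{equation}\label{row}
\cD(\phi;a,d\,|\bw)=\sum_{k=1}^m g(w_k,\bw_k)\,(Lq)(w_k)\,\cD(\phi;a,d\,|\bw_k).
\end{equation}
{\rm(ii)} Let $\#\bu=n$. Then
\begin{equation}\label{DIze}
\cD(\lambda_1;0,x\,|\bu)=(1-x)^{n-N}\lambda_2(\bu)\,K^{(x)}_{n,N}(\bu|\bth).
\end{equation}
{\rm(iii)} Let $\bu$ be on shell, $\Lambda=\Lambda(\,\cdot\,|\bu)$, and $\#\bv=N$. Then
\begin{equation}\label{DJac}
\cD(\Lambda;\vk_1,\vk_2\,|\bv)=\Delta(\bv)\Delta'(\bu)\det_N\left(\frac c{g(v_k,\bu)}\frac{\partial\Lambda(v_k|\bu)}{\partial u_j}\right).
\end{equation}
\end{Lemma}

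\begin{proof}
(i) Take the basis $1,z/c,\dots,(z/c)^{m-2},q(z)$. The denominator of \eqref{D} is still $1/\Delta(\bw)$. Expand the numerator along its last row. The cofactor of $(Lq)(w_k)$ is $(-1)^{m-k}\cD(\phi;a,d\,|\bw_k)/\Delta(\bw_k)$, and $(-1)^{m-k}\Delta(\bw)/\Delta(\bw_k)=g(w_k,\bw_k)$.

(ii) Take $p_j=Q_{\bu_j}$ and multiply the $k$th column of both matrices in \eqref{D} by $g(u_k,\bu_k)$. By \eqref{Qval}, the lower matrix becomes the identity, and the upper one has the entries
\[
\lambda_2(u_k)\left(\delta_{jk}f(u_k,\bth)-x\,\frac{f(u_k,\bu_k)}{h(u_k,u_j)}\right).
\]
The matrix in brackets is the transpose of the one in \eqref{Ize}.

(iii) Take $p_j=Q_{\bu_j}=-c\,\partial Q_{\bu}/\partial u_j$. Differentiating the definition \eqref{TQ} with respect to $u_j$, we find
\[
(LQ_{\bu_j})(z)=c\,Q_{\bu}(z)\,\frac{\partial\Lambda(z|\bu)}{\partial u_j}.
\]
The denominator of \eqref{D} equals $C/\Delta(\bv)$ with $C$ independent of $\bv$. At $\bv=\bu$ its matrix is diagonal, with determinant $1/\big(\Delta(\bu)\Delta'(\bu)\big)$. Hence $C=1/\Delta'(\bu)$.
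\end{proof}

\section{Main results}\label{S-MR}

\subsection{Determinant representation for the scalar product}

\begin{Theorem}[Belliard--Slavnov {\cite[Theorem~4.1]{BS19a}}]\label{T-SP}
Let $\bu$ be a solution of the Bethe equations \eqref{BE}, and let $\bv$ be any set of $N$ complex numbers. Then
\begin{multline}\label{main}
\ccc^N(\bv)\bbb^N(\bu)=\frac{(\mu\beta)^N\Delta(\bv)\Delta'(\bu)\lambda_2(\bu)\lambda_2(\bv)}{(\beta\vk+\tvk-2\rho_1)^N}\,K^{(-1/\beta)}_{N,N}(\bu|\bth)\\
\times\det_N\left(\frac{c}{g(v_k,\bu)\lambda_2(v_k)}\frac{\partial\Lambda(v_k|\bu)}{\partial u_j}\right).
\end{multline}
\end{Theorem}

The apparent singularities on the right-hand side are removable by \eqref{DIze} and \eqref{DJac}. The orthogonality relation and the norm formula of \cite{BS19a} are deduced there directly from \eqref{main}, and we do not repeat them.

\subsection{Determinant representation for Bethe vectors}

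We derive Theorem~\ref{T-SP} from the following identity, which does not involve the Bethe equations.

\begin{Theorem}\label{T-BV}
Let $a,b,d\in\mathbb C$, and put
\[
X(z)=a\nu_{11}(z)+d\nu_{22}(z)+b\nu_{12}(z),\qquad X'(z)=a\nu_{11}(z)+d\nu_{22}(z)+b\nu_{21}(z).
\]
Then, for every $m\ge0$ and every set $\bw$ of $m$ complex numbers,
\begin{align}
(a\beta_2+d\beta_1+b)^m\,\bbb^m(\bw)&=\cD(X;a,d\,|\bw)\,|0\rangle,\label{BD}\\
(a\gamma_2+d\gamma_1+b)^m\,\ccc^m(\bw)&=\langle0|\,\cD(X';a,d\,|\bw).\label{CD}
\end{align}
\end{Theorem}

The determinants are well defined, because each of $X$ and $X'$ has the form $\tr(M\overline T)$ and so is a commuting family.

\begin{Corollary}\label{C-SP}
Suppose that $\cT(z)|\Psi\rangle=\Lambda(z)|\Psi\rangle$ for all $z$, with a polynomial $\Lambda$. Then, for every $m\ge0$ and $\#\bv=m$,
\begin{equation}\label{CPsi}
\ccc^m(\bv)|\Psi\rangle=\left(\frac{\mu}{\vk_+}\right)^m\cD(\Lambda;\vk_1,\vk_2\,|\bv)\,\langle0|\Psi\rangle.
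\end{equation}
\end{Corollary}

\begin{proof}
Take $(a,d,b)=(\vk_1,\vk_2,0)$ in \eqref{CD}. Then $X'=\cT$, and the constant on the left is $(\vk_+/\mu)^m$ by \eqref{offd}. On $|\Psi\rangle$, each $\cT(v_k)$ in the determinant becomes $\Lambda(v_k)$.
\end{proof}

\section{Proof of the representation for Bethe vectors}\label{S-BV}

\begin{proof}[Proof of Theorem~\ref{T-BV}]
Both sides of \eqref{BD} are polynomials in $\bw$, so we may take $\bw$ generic. Let $m\ge1$ and $q=Q_{\bw_m}$. Apply \eqref{ABA} to $|0\rangle$ and rewrite the coefficients by \eqref{Qval}:
\begin{multline*}
X(w_m)\bbb^{m-1}(\bw_m)=b\,\bbb^m(\bw)\\
+\sum_{k=1}^m g(w_k,\bw_k)\,\nu_{12}(\bw_k)\big(a\,q(w_k-c)\nu_{11}(w_k)+d\,q(w_k+c)\nu_{22}(w_k)\big)|0\rangle.
\end{multline*}
Now substitute \eqref{vacR}. The terms that contain $\nu_{12}(w_k)$ are all proportional to $\bbb^m(\bw)$. By \eqref{Lag} with $p(z)=q(z\mp c)$, their coefficients add up to $a\beta_2+d\beta_1$. Thus, with $\sigma=a\beta_2+d\beta_1+b$,
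\begin{multline}\label{act}
X(w_m)\bbb^{m-1}(\bw_m)=\sigma\,\bbb^m(\bw)\\
+\sum_{k=1}^m g(w_k,\bw_k)\big(a\lambda_1(w_k)q(w_k-c)+d\lambda_2(w_k)q(w_k+c)\big)\bbb^{m-1}(\bw_k).
\end{multline}
For $X=\cT$ this is the off-shell action of \cite{BP15}. Since $g(w_k,\bw_k)q(w_k)=\delta_{km}$, we can write \eqref{act} as
\[
\sigma\,\bbb^m(\bw)=\sum_{k=1}^m g(w_k,\bw_k)\,(Lq)(w_k)\,\bbb^{m-1}(\bw_k),
\]
where $L$ is the operator \eqref{L} with $\phi=X$. Comparing with \eqref{row}, we see that $\sigma^m\bbb^m(\bw)$ and $\cD(X;a,d\,|\bw)|0\rangle$ obey the same recursion in $m$. Both equal $|0\rangle$ for $m=0$. This proves \eqref{BD}.

The same calculation with all products reversed, $\nu_{21}$ in place of $\nu_{12}$, and \eqref{vacL} in place of \eqref{vacR}, proves \eqref{CD}.
\end{proof}

\section{Calculation of the scalar product}\label{S-SP}

\begin{proof}[Proof of Theorem~\ref{T-SP}]
By \eqref{EV}, Corollary~\ref{C-SP} applies to $|\Psi\rangle=\bbb^N(\bu)$. It remains to compute $\langle0|\bbb^N(\bu)$. For this we take $(a,d,b)=(0,-1/\beta,1/\gamma_1)$ in \eqref{BD}. Since $\beta=\gamma_1/\gamma_2$, equation \eqref{tri} and the definition of $\mu$ give
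\[
X(z)=t_{11}(z)+\frac{t_{12}(z)}{\gamma_1},\qquad a\beta_2+d\beta_1+b=\frac1{\mu\gamma_1}.
\]
Hence $\langle0|X(z)=\lambda_1(z)\langle0|$ by \eqref{vac}, and \eqref{BD} yields
\[
\langle0|\bbb^N(\bu)=(\mu\gamma_1)^N\,\cD(\lambda_1;0,-1/\beta\,|\bu).
\]
Inserting this into \eqref{CPsi} with $m=N$, we obtain
\begin{equation}\label{DD}
\ccc^N(\bv)\bbb^N(\bu)=\left(\frac{\mu^2\gamma_1}{\vk_+}\right)^N\cD(\lambda_1;0,-1/\beta\,|\bu)\;\cD(\Lambda;\vk_1,\vk_2\,|\bv).
\end{equation}
By \eqref{offd},
\[
\frac{\mu^2\gamma_1}{\vk_+}=\frac{\mu\beta}{\vk_1+\beta\vk_2}=\frac{\mu\beta}{\beta\vk+\tvk-2\rho_1}.
\]
The two determinants in \eqref{DD} are given by \eqref{DIze} and \eqref{DJac}. Taking the factor $\lambda_2(v_k)$ out of the $k$th column of the second one, we arrive at \eqref{main}.
\end{proof}

\section{Conclusion}

Both factors in the formula of Belliard and Slavnov are eigenvalues of the operator determinant of Theorem~\ref{T-BV}. The Jacobian belongs to the twist $K$ and the on-shell vector. The modified Izergin determinant belongs to a triangular twist and the vector $\langle0|$.

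The proofs of Theorem~\ref{T-BV} and Corollary~\ref{C-SP} use only \eqref{vac} and \eqref{RTT}, and not the explicit form of $\lambda_1$ and $\lambda_2$. They therefore hold for chains with arbitrary spins. They also allow any number $m$ of off-shell parameters, and they do not require the eigenvector to be given in Bethe form.

\appendix

\section{On-shell Bethe vectors are eigenvectors}\label{A-EV}

Here we prove \eqref{EV}. The argument is that of \cite{BSV18a}, specialized to spin $1/2$.

\begin{Lemma}\label{L-red}
Let $M$ be a $2\times2$ matrix of rank one, $\nu(z)=\tr\big(MT(z)\big)$, and let $\bw$ consist of $N+1$ distinct numbers. Then
\begin{equation}\label{red}
\nu(\bw)=(\tr M)\sum_{k=1}^{N+1}g(w_k,\bw_k)\,\lambda_1(w_k)\lambda_2(w_k)\,\nu(\bw_k).
\end{equation}
\end{Lemma}

\begin{proof}
By continuity we may assume that $\tr M\ne0$ and that $\bth$ is generic. Then $M=(\tr M)\,G\operatorname{diag}(1,0)\,G^{-1}$ for some $G$. Since $T(z)$ commutes with $G\otimes G^{\otimes N}$, we have $\nu(z)=(\tr M)\,G^{\otimes N}t_{11}(z)(G^{\otimes N})^{-1}$. So it suffices to treat $\nu=t_{11}$, with $\tr M=1$.

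Let $t'_{ij}$ refer to the first $N-1$ sites. As a matrix in the $N$th site,
\[
t_{11}(z)=\begin{pmatrix}\frac{z-\theta_N+c}{c}\,t'_{11}(z)&0\\[2pt] t'_{21}(z)&\frac{z-\theta_N}{c}\,t'_{11}(z)\end{pmatrix}.
\]
By induction, $t_{11}(z)$ is triangular, with diagonal entries $e(z)=\prod_{k}\frac{z-\theta_k+\epsilon_kc}{c}$, where $\epsilon_k\in\{0,1\}$. These $2^N$ polynomials are distinct. Hence the commuting operators $t_{11}(z)$ have a common eigenbasis with these eigenvalues. For each of them $\lambda_1\lambda_2=e\,p$, where $p$ is a polynomial with leading term $(z/c)^N$. On the corresponding eigenvector, \eqref{red} is the identity \eqref{Lag} multiplied by $\prod_ke(w_k)$.
\end{proof}

The lemma applies to $\nu=\nu_{12}$, for which $\tr M=(AB)_{12}=\mu\rho/\vk_-$. Take $X=\cT$ and $\bw=\{u_1,\dots,u_N,z\}$ in \eqref{act}. Then $q=Q_{\bu}$, and $\sigma=\vk_-/\mu$ by \eqref{offd}. Substituting \eqref{red} for $\bbb^{N+1}(\bw)$, we get
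\[
\cT(z)\bbb^N(\bu)=\sum_{k=1}^{N+1}g(w_k,\bw_k)\,Y(w_k)\,\bbb^N(\bw_k),
\]
where $Y$ is the right-hand side of \eqref{TQ}. On shell, $Y(u_j)=0$ for all $j$. Only the term $k=N+1$ survives, and it equals $\Lambda(z|\bu)\bbb^N(\bu)$. This proves \eqref{EV}.

\section{The second determinant representation}\label{A-2}

In this appendix the twist is generic, as in \cite{BS19a}; precisely, $\rho\,\vk_1\vk_2(\vk_1-\vk_2)\ne0$. We also assume $\lambda_2(\bu)\ne0$, so that the Izergin determinants are finite.

\begin{Proposition}[{\cite[Theorem~4.2]{BS19a}}]
Let $\alpha=\vk_2/\vk_1$ and $\zeta=\mu+(\mu-1)/\beta$. For $\bu$ on shell,
\begin{equation}\label{second}
\ccc^N(\bv)\bbb^N(\bu)=\lambda_2(\bu)\lambda_2(\bv)\left(\frac\mu\alpha\right)^NK^{(\zeta)}_{N,N}(\bu|\bth)\,K^{(\alpha)}_{2N,N}(\{\bu,\bv\}|\bth).
\end{equation}
\end{Proposition}

\begin{proof}
Write $F(x)=K^{(x)}_{N,N}(\bu|\bth)$.

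\emph{Step 1. The determinant of size $2N$ factorizes.}
Let $L$ and $I$ be the operators \eqref{L} with the data $(\Lambda;\vk_1,\vk_2)$ and $(\lambda_1;0,\alpha)$, respectively. Given a polynomial $p$, let $r$ be the polynomial such that $\vk_1r(z)-\vk_2r(z+c)=\rho\,p(z)$, and put
\[
\hat p(z)=Q_{\bu}(z-c)p(z)-Q_{\bu}(z)p(z-c)+\lambda_2(z)r(z).
\]
From \eqref{TQ} and $\lambda_2(z+c)=\lambda_1(z)$ we get $\vk_1I\hat p=Q_{\bu}\cdot Lp$, which vanishes on $\bu$. For $p_j=(z/c)^{j-1}$, the leading term of $\hat p_j$ is $\frac{\rho}{\vk_1-\vk_2}(z/c)^{N+j-1}$. In the basis $p_1,\dots,p_N,\hat p_1,\dots,\hat p_N$, the numerator of $\cD(\lambda_1;0,\alpha\,|\{\bu,\bv\})$ is therefore block triangular. Using $\Delta(\{\bu,\bv\})=\Delta(\bu)\Delta(\bv)g(\bv,\bu)$, we obtain
\[
\cD(\lambda_1;0,\alpha\,|\{\bu,\bv\})=\left(\frac{1-\alpha}{\rho}\right)^N\cD(\lambda_1;0,\alpha\,|\bu)\,\cD(\Lambda;\vk_1,\vk_2\,|\bv).
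\]
By \eqref{DIze} and \eqref{DD}, formula \eqref{second} now follows from
\begin{equation}\label{FF}
F(\zeta)F(\alpha)=\left(\frac{\alpha\beta\rho}{\vk_1+\beta\vk_2}\right)^NF(-1/\beta).
\end{equation}

\emph{Step 2. The roots of $F$} (compare \cite{GZZ14} and \cite[Proposition~4.6]{BS19a}).
The shift $p(z)\mapsto p(z+c)$ has determinant $1$ on polynomials of degree less than $N$. So \eqref{DIze} gives $F(x)=\prod_{i=1}^N(x_i-x)$ for some numbers $x_i$. For a row vector $\xi\in\mathbb C^2$, put
\[
\Phi(\xi)=\xi^{\otimes N}\bbb^N(\bu),\qquad \ell(\xi)=(\xi B)_2,\qquad \ell'(\xi)=(\xi A^{-1})_2.
\]
The linear forms $\ell$ and $\ell'$ are independent, because $(AB)_{12}\ne0$.

First let $\xi=(b,1)A$ and $X=\nu_{22}+b\nu_{12}=(\xi TB)_2$. The covector $\xi\otimes\xi^{\otimes N}$ is invariant under permutations, so \eqref{T} gives $\xi^{\otimes N}X(z)=\ell(\xi)\lambda_1(z)\,\xi^{\otimes N}$. Also $\xi^{\otimes N}|0\rangle=\mu^{N/2}(\beta_1+b)^N$ and $\ell'(\xi)=1$. For generic $b$, equations \eqref{BD} and \eqref{DIze} thus give
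\[
\Phi(\xi)=\mu^{N/2}\lambda_2(\bu)\prod_{i=1}^N\big(x_i\,\ell(\xi)-\ell'(\xi)\big).
\]
Both sides are homogeneous polynomials of degree $N$, so this holds for all $\xi$.

Next, $\cT(z)=(\tr K)\lambda_2(z)+(z/c)^{N-1}\sum_jK_{[j]}+O(z^{N-2})$, where $K_{[j]}$ is $K$ acting at the site $j$. By \eqref{EV}, $\bbb^N(\bu)$ is an eigenvector of $\sum_jK_{[j]}$. Hence $\Phi(\xi e^{tK})=e^{st}\Phi(\xi)$ for some $s$ and all $t$. The zeros of $\Phi$ form finitely many lines, so by continuity in $t$ each of these lines is fixed by $e^{tK}$.

Thus a nonzero $\xi$ with $\ell'(\xi)=x_i\ell(\xi)$ satisfies $\xi K=k\xi$ for some $k$, that is, $\xi BD=k\,\xi A^{-1}$. Since $\ell(\xi)\ne0$, the second component gives $\vk_2=kx_i$. We have $\tr K=\vk_1+\vk_2+\rho$ and $\det K=\vk_1\vk_2$, so the characteristic equation for $k$ becomes
\begin{equation}\label{quad}
\vk_1x_i^2-(\vk_1+\vk_2+\rho)x_i+\vk_2=0.
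\end{equation}

\emph{Step 3. Proof of \eqref{FF}.}
By \eqref{offd}, $\zeta=1+\rho/(\vk_1+\beta\vk_2)$. Eliminating $x_i^2$ by \eqref{quad}, we find
\[
(x_i-\zeta)(x_i-\alpha)=\Big(1+\frac\rho{\vk_1}-\zeta\Big)x_i+\alpha(\zeta-1)=\frac{\alpha\beta\rho}{\vk_1+\beta\vk_2}\Big(x_i+\frac1\beta\Big).
\]
The product over $i$ is \eqref{FF}.
\end{proof}

\end{document}
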